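\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ud}{\,\mathrm{d}}

\title[Constant $Q$- and $T$-curvatures on the ball: a short proof]
{A short proof of the classification of conformal metrics on the ball
with constant $Q$- and $T$-curvatures and minimal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

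\begin{document}

\begin{abstract}
Sun, Wang and Zhang classified the conformal metrics on the unit ball $\B$,
$n\ge4$, with positive constant $Q$- and $T$-curvatures and minimal boundary,
and more generally the finite-volume solutions of the corresponding
fourth-order problem on the half-space. We give a short proof of their theorem,
which also shows that the finite-volume hypothesis is unnecessary.

After even reflection, a solution is the Riesz potential of a positive measure.
One moving spheres lemma then shows that its profile $U$ on the ball is radial
and that $r^{(n-3)/2}U(r)$ is nondecreasing. The second property forces $U$ to
be the least solution of a Dirichlet problem, so the classification can be read
off from a monotone iteration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Conformal metrics on the ball with constant scalar curvature and constant
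boundary mean curvature were classified by Escobar \cite{E}. Li and Zhu
\cite{LZhu} used the method of moving spheres to treat the equivalent problem on
the half-space with no condition at infinity. In fourth order, the entire
solutions of the constant $Q$-curvature equation were classified by Lin
\cite{Lin}; see also Wei and Xu \cite{WX}. For $Q$-flat metrics with constant
boundary curvatures we refer to Sun and Xiong \cite{SX} and to Chen and Zhang
\cite{CZ}.

Sun, Wang and Zhang \cite{SWZ} recently treated a fourth-order problem that is
nonlinear both in the interior and on the boundary. Throughout, $n\ge4$ and
\[
a=\frac{n-3}{2},\qquad p=\frac{n+5}{n-3},\qquad q=\frac{n+3}{n-3},\qquad
\kappa=\frac{(n^2-1)(n^2-9)}{16}.
\]
Given $c_3>0$, the problem on $\R^{n+1}_+=\{X=(x,t):x\in\R^n,\ t>0\}$ is
\begin{equation}\label{half}
\left\{\begin{aligned}
&\Delta^2u=\kappa u^p&&\text{in }\R^{n+1}_+,\\
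&\sB^3_1u=0,\quad \sB^3_3u=c_3u^q&&\text{on }\partial\R^{n+1}_+,
\end{aligned}\right.
\end{equation}
where $\sB^3_1u=-\partial_tu$ and
$\sB^3_3u=\partial_t\Delta u+2\Delta_x\partial_tu$. It says that the metric
$u^{2/a}|\mathrm{d}X|^2$ has the $Q$-curvature of the round sphere, minimal
boundary, and third-order $T$-curvature $c_3/a$. Its counterpart on the unit
ball is
\begin{equation}\label{ball}
\left\{\begin{aligned}
&\Delta^2U=\kappa U^p&&\text{in }\B,\\
&\sB^3_1U=0,\quad \sB^3_3U=c_3U^q&&\text{on }\Sn,
\end{aligned}\right.
\end{equation}
with the boundary operators recalled in Section \ref{sec:2.1}. Solutions of
\eqref{half} and \eqref{ball} are always understood to be $C^4$ up to the
boundary. The main theorem of \cite{SWZ} classifies the nonnegative solutions of
\eqref{half} that satisfy
\begin{equation}\label{F}\tag{F}
\int_{\R^{n+1}_+}u^{\frac{2(n+1)}{n-3}}\ud X<\infty,\qquad
\alpha^{\frac{2n}{n-3}}:=\frac1{|\Sn|}\int_{\R^n}u(x,0)^{\frac{2n}{n-3}}\ud x<\infty .
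\end{equation}
Our purpose is to give a simpler proof of that theorem. The proof does not use
\eqref{F}.

\subsection{Main results}
Let $e=(0,\dots,0,1)$ and
\[
\cS(X)=\frac{2(X+e)}{|X+e|^2}-e .
\]
This inversion exchanges $\R^{n+1}_+$ and $\B$. We first reduce \eqref{half} to
a radial problem. Under \eqref{F}, part (1) below is contained in
\cite[Theorem 1.1]{SWZ}. Part (2) is the extra information on which our argument
rests.

\begin{thm}\label{thm:reduction}
Let $n\ge4$ and $c_3>0$.
\begin{enumerate}
\item If $u\not\equiv0$ is a nonnegative solution of \eqref{half}, then $u>0$ in
$\overline{\R^{n+1}_+}$ and
\begin{equation}\label{form}
u(x,t)=\Big(\frac{2\varepsilon}{(\varepsilon+t)^2+|x-x_0|^2}\Big)^{a}\,
U\circ\cS\Big(\frac{x-x_0}{\varepsilon},\frac t\varepsilon\Big)
\end{equation}
for some $\varepsilon>0$, $x_0\in\R^n$ and some positive radial solution $U$ of
\eqref{ball}.
\item For every positive radial solution $U$ of \eqref{ball}, the function
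$r^aU(r)$ is nondecreasing on $[0,1]$.
\end{enumerate}
\end{thm}

The classification involves the two profiles
\[
H(r)=1+\frac a2(1-r^2),\qquad U_*(r)=\Big(\frac2{1+r^2}\Big)^a .
\]

\begin{thm}\label{thm:main}
Let $n\ge4$. There are smooth positive radial functions $U_\alpha$ on
$\overline{\B}$, $0<\alpha<1$, with $U_\alpha(1)=\alpha$, and a continuous
strictly decreasing bijection
\[
(0,\infty)\to(0,1),\qquad c_3\mapsto\alpha(c_3),
\]
with the following properties.
\begin{enumerate}
\item For each $c_3>0$, $U_{\alpha(c_3)}$ is the unique positive radial solution
of \eqref{ball}.
\item The nonnegative solutions $u\not\equiv0$ of \eqref{half} are exactly the
functions \eqref{form} with $U=U_{\alpha(c_3)}$. They are positive, they satisfy
\eqref{F} with $\alpha=\alpha(c_3)$, and
\begin{equation}\label{trace}
u(x,0)=\alpha\Big(\frac{2\varepsilon}{\varepsilon^2+|x-x_0|^2}\Big)^a .
\end{equation}
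In particular, there is no positive solution with $\alpha\ge1$.
\item $U_\alpha$ is strictly increasing in $\alpha$, and
\begin{equation}\label{bounds}
\alpha H\le U_\alpha\le\alpha H+\alpha^p(U_*-H)\le\alpha U_* .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The map $\alpha(\cdot)$ is uniquely determined by (1). Being a decreasing
bijection, it tends to $1$ as $c_3\to0^+$ and to $0$ as $c_3\to\infty$. By
\eqref{bounds}, $U_\alpha=\alpha H+O(\alpha^p)$ as $\alpha\to0^+$. Thus Theorem
\ref{thm:main} contains every assertion of \cite[Theorem 1.3]{SWZ}. That paper
also has symmetry and partial existence results for other boundary conditions,
which we do not discuss.
\end{rem}

The geometric form of the result, \cite[Corollary 1.1]{SWZ}, follows at once.

\begin{cor}\label{cor}
Let $g$ be a smooth conformal metric on $\overline{\B}$ with
$Q_g=Q_{\mathbb S^{n+1}}$, minimal boundary and constant $T$-curvature
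$c_3/a>0$. Then $g$ is the pullback of
$U_{\alpha(c_3)}^{2/a}|\mathrm{d}\xi|^2$ by a M\"obius transformation of $\B$.
\end{cor}

\subsection{Remarks on the proof and organization}
The proof in \cite{SWZ} is the only earlier one that we know. Ours differs from
it in three places.

\emph{Symmetry.} In \cite{SWZ}, a Green--Poisson representation is derived from
weak-type bounds and boundary elliptic estimates, and the spheres are moved with
the help of several Hardy--Littlewood--Sobolev inequalities. We reflect $u$
evenly, so that the boundary term becomes a positive measure in $\R^{n+1}$, and
a cutoff gives the representation. We then compare $u$ with its Kelvin transform
inside the sphere, where $u$ is bounded and a supremum estimate suffices.

\emph{Uniqueness and the bound $\alpha<1$.} In \cite{SWZ}, these come from the
Emden--Fowler form of the radial equation, its Hamiltonian, and shooting
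arguments on two branches of initial data. We need none of this. The lemma that
gives symmetry also applies to spheres in the interior, and there it gives
Theorem \ref{thm:reduction}(2). Hence $rU'+aU$ is a nonnegative solution of the
linearized equation. One integration by parts then shows that $U$ is the least
positive solution with its Dirichlet data. This is the main new step.

\emph{Parametrization.} In \cite{SWZ}, the continuity of $c_3$ as a function of
$\alpha$ and its limit at $\alpha=1$ are obtained from a spectral radius
estimate, the implicit function theorem, and a compactness argument. Here both
follow from the convexity of the iterates in a parameter.

The individual techniques are not new. The cutoff argument is the test function
method of Mitidieri and Pohozaev \cite{MP}, and the resulting formula is an
instance of the representation theorems of Caristi, D'Ambrosio and Mitidieri
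\cite{CDM}. The reflected kernel appears in \cite{CZ}, and even reflection is
used in \cite{SWZ} when $c_3=0$. The moving spheres scheme and its calculus
lemmas come from \cite{LZhu,LZhang,Li}, and the use of sets of small measure
from \cite{BN,CLO,FKT}. Theorem \ref{thm:reduction}(2) is modeled on Schoen's
theorem on the convexity of round balls \cite{Sch} and its version for integral
equations by Qing and Raske \cite[Theorem 4.1]{QR}; the boundary measure takes
the place of their singular set. Lemma \ref{lem:least} is a form of the
principle that stable solutions of convex problems are minimal; see \cite{BV}
and, for the bilaplacian, \cite[Lemma 2.6]{DDGM}. The iteration in Section
\ref{sec:4} and its monotonicity in the parameter are taken from \cite{SWZ}. All
of these steps are proved below. We quote only the classical facts stated in
Section \ref{sec:2}.

Section \ref{sec:3} proves Theorem \ref{thm:reduction}. Section \ref{sec:4}
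constructs the least solutions, and Section \ref{sec:5} proves Theorem
\ref{thm:main} and Corollary \ref{cor}.

\medskip
\noindent\textbf{Notation.} We write $B_\lambda(Z)$ for an open ball in
$\R^{n+1}$, and $\cI_{Z,\lambda}(X)=Z+\lambda^2(X-Z)/|X-Z|^2$ for the inversion
in its boundary. The hyperplane $\Pi=\{t=0\}$ is identified with $\R^n$. Points
of $\B$ are denoted by $\xi,\eta$, and $r=|\xi|$. We often use the relations
\begin{equation}\label{exp}
ap=a+4,\qquad aq=a+3,\qquad a(p+1)=n+1,\qquad a(q+1)=n.
\end{equation}

\section{Preliminaries}\label{sec:2}

\subsection{Conformal boundary operators}\label{sec:2.1}
For a M\"obius transformation $\Phi$ with linear stretch factor $|\Phi'|$, put
\[
\Phi^*f=|\Phi'|^a\,f\circ\Phi .
\]
Then $(\Phi\circ\Psi)^*=\Psi^*\Phi^*$. Recall that $\Phi$ conjugates the
inversion in a sphere $\Sigma$ to the inversion in $\Phi(\Sigma)$, which is a
reflection if $\Phi(\Sigma)$ is a hyperplane. The conformal covariance of the
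Paneitz operator and of its boundary operators (see \cite{Case}) gives the
pointwise identities
\[
\Delta^2(\cS^*U)=|\cS'|^{a+4}(\Delta^2U)\circ\cS,\qquad
\sB^3_k(\cS^*U)=|\cS'|^{a+k}(\sB^3_kU)\circ\cS\quad(k=1,3),
\]
where $|\cS'(X)|=2|X+e|^{-2}$. By \eqref{exp}, $\cS^*U$ solves \eqref{half} if
and only if $U$ solves \eqref{ball} away from the point $-e=\cS(\infty)$.
Problem \eqref{half} is also invariant under $A^*$ for
$A(x,t)=(x-x_0,t)/\varepsilon$, and \eqref{form} reads $u=A^*\cS^*U$.

On radial functions, the boundary operators of the ball are
\begin{equation}\label{B}
\sB^3_1U=U'+aU,\qquad \sB^3_3U=-(\Delta U)'-aU''+aU'+\gamma U
\qquad\text{at }r=1,
\end{equation}
where $\gamma=(n^2-1)(n-3)/4$. The function $\cS^*U_*=(2/(1+|X|^2))^a$ is the
standard entire solution of $\Delta^2u=\kappa u^p$, and it is even in $t$. So
$U_*$ solves \eqref{ball} with $c_3=0$.

\subsection{The Green function and Green's identity}\label{sec:2.2}
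Let $\cG f(\xi)=\int_{\B}G(\xi,\eta)f(\eta)\ud\eta$ be the unique solution of
\[
\Delta^2W=f\quad\text{in }\B,\qquad W=\partial_rW=0\quad\text{on }\Sn .
\]
By Boggio's formula \cite{Bo}, \cite[Lemma 2.27]{GGS}, the kernel $G$ is
rotation invariant and strictly positive in $\B\times\B$. For $0<\theta<1$, the
operator $\cG$ maps $L^\infty$ boundedly into $C^{3,\theta}(\overline{\B})$, and
$C^{k,\theta}(\overline{\B})$ into $C^{k+4,\theta}(\overline{\B})$
\cite[Theorems 2.19 and 2.20]{GGS}.

If $\phi,W\in C^4(\overline{\B})$ are radial and $W(1)=W'(1)=0$, then
$\Delta W(1)=W''(1)$, and Green's identity becomes
\begin{equation}\label{green}
\int_0^1(\phi\,\Delta^2W-W\Delta^2\phi)\,r^n\ud r
=\phi(1)(\Delta W)'(1)-\phi'(1)W''(1).
\end{equation}

\begin{lem}\label{lem:B3}
If $V\in C^4(\overline{\B})$ is radial, $V(1)=1$ and $\sB^3_1V=0$, then
\[
V=H+\cG(\Delta^2V)\qquad\text{and}\qquad
\sB^3_3V=\gamma-\int_0^1H\,\Delta^2V\,r^n\ud r .
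\]
\end{lem}

\begin{proof}
We have $H(1)=1$ and $H'(1)=H''(1)=-a$, and $\Delta H$ is constant. So $W=V-H$
satisfies $W(1)=W'(1)=0$ and $\Delta^2W=\Delta^2V$, which is the first formula.
By \eqref{B}, $\sB^3_3H=\gamma$ and $\sB^3_3W=-(\Delta W)'(1)-aW''(1)$. Now take
$\phi=H$ in \eqref{green}.
\end{proof}

\section{The method of moving spheres}\label{sec:3}

In this section $c_3>0$, and $u\not\equiv0$ is a nonnegative solution of
\eqref{half}, extended to $\R^{n+1}$ as an even function of $t$.

\subsection{The integral equation}
Let $\mathrm{d}Y$ and $\mathrm{d}y$ be the Lebesgue measures of $\R^{n+1}$ and
$\Pi$, both regarded as measures on $\R^{n+1}$, and set
\[
\mathrm{d}\sigma=\mathrm{d}Y+\mathrm{d}y,\qquad
\mathrm{d}\nu=\kappa u^p\ud Y+2c_3u^q\ud y .
\]
Let $\Gamma(X)=C_n|X|^{-2a}$, $C_n>0$, be the fundamental solution of $\Delta^2$
in $\R^{n+1}$. Splitting a Borel set $E$ along $\partial B_\rho(X)$ and using
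$2a=n-3$, we get
\[
\int_E\Gamma(X-Y)\ud\sigma(Y)\le C\big(\rho^4+\rho^3+\rho^{-2a}\sigma(E)\big)
\qquad\text{for all }\rho>0.
\]
Hence
\begin{equation}\label{small}
\sup_{X\in\R^{n+1}}\int_E\Gamma(X-Y)\ud\sigma(Y)\to0
\qquad\text{as }\sigma(E)\to0 .
\end{equation}

\begin{prop}\label{prop:rep}
We have $u=\Gamma*\nu$ at every point of $\R^{n+1}$. In particular, $u>0$.
\end{prop}

\begin{proof}
On $\Pi$, the boundary conditions give $\partial_tu=0$ and
$\partial_t\Delta u=c_3u^q$, with derivatives taken from above. It follows that
\begin{equation}\label{dist}
\int_{\R^{n+1}}u\,\Delta^2\varphi\ud Y=\int\varphi\ud\nu
\qquad\text{for all }\varphi\in C_c^\infty(\R^{n+1}).
\end{equation}
Indeed, both sides vanish if $\varphi$ is odd in $t$. If $\varphi$ is even, then
$\partial_t\varphi=\partial_t\Delta\varphi=0$ on $\Pi$, and \eqref{dist} is
twice Green's identity on $\R^{n+1}_+$.

Take a radially nonincreasing $\zeta\in C_c^\infty(B_2(0))$ with $\zeta=1$ on
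$B_1(0)$, and an integer $m\ge4p/(p-1)$. Then $\chi_R=\zeta(\cdot/R)^m$
satisfies $|\Delta^2\chi_R|\le CR^{-4}\chi_R^{1/p}$. Put
$J_R=R^{-n-1}\int u^p\chi_R\ud Y$. By \eqref{dist} and H\"older's inequality,
\[
\kappa J_R\le CR^{-4}R^{-n-1}\int u\,\chi_R^{1/p}\ud Y\le CR^{-4}J_R^{1/p}.
\]
So $J_R\to0$ as $R\to\infty$, and by H\"older's inequality again,
\begin{equation}\label{avg}
R^{-n-1}\int_{B_R(0)}u\ud Y\to0 .
\end{equation}

By scaling, $\Delta^2(\chi_R\Gamma)=\delta_0+\psi_R$, where
$\psi_R=R^{-n-1}\psi(\cdot/R)$ for a fixed $\psi\in C_c^\infty(B_2(0))$.
Convolving the equation $\Delta^2u=\nu$ with the compactly supported function
$\chi_R\Gamma$ gives
\[
(\chi_R\Gamma)*\nu=u+\psi_R*u
\]
as distributions. By \eqref{small}, the left side is the locally uniform limit
of the continuous functions $\min\{\chi_R\Gamma,k\}*\nu$ as $k\to\infty$. So the
identity holds at every point. As $R\to\infty$, the left side increases to
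$\Gamma*\nu$, while $\psi_R*u\to0$ pointwise by \eqref{avg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}
Consider the Kelvin transform $u_{Z,\lambda}=\cI_{Z,\lambda}^*u$ and the
inequality
\begin{equation}\label{comp}
u\le u_{Z,\lambda}\quad\text{in }B_\lambda(Z)\setminus\{Z\}.
\end{equation}
Written along rays from $Z$, it says that
\begin{equation}\label{ray}
r^au(Z+r\omega)\le s^au(Z+s\omega)\qquad
\text{for }|\omega|=1,\ 0<r<s,\ rs=\lambda^2 .
\end{equation}

\begin{lem}\label{lem:spheres}\leavevmode
\begin{enumerate}
\item If $\overline{B_\lambda(Z)}\subset\R^{n+1}_+$, then \eqref{comp} holds.
\item If $Z\in\Pi$, then either \eqref{comp} holds for all $\lambda>0$, or
$u\equiv u_{Z,\lambda}$ for some $\lambda>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $Z\in\overline{\R^{n+1}_+}$. Let $\Lambda=\infty$ if $Z\in\Pi$, and
$\Lambda=\operatorname{dist}(Z,\Pi)$ otherwise. For $0<\lambda<\Lambda$ write
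\[
X^\lambda=\cI_{Z,\lambda}(X),\qquad j(X)=\frac{\lambda^2}{|X-Z|^2},\qquad
u_\lambda(X)=u_{Z,\lambda}(X)=j(X)^au(X^\lambda),
\]
and set $D_\lambda=B_\lambda(Z)\setminus\{Z\}$ and
$E_\lambda=\{X\in D_\lambda:u(X)>u_\lambda(X)\}$.

\smallskip
\emph{Step 1: a formula for $u-u_\lambda$.} Let $X\in D_\lambda$. By Proposition
\ref{prop:rep},
\[
(u-u_\lambda)(X)=\int K(X,Y)\ud\nu(Y),\qquad
K(X,Y)=\Gamma(X-Y)-j(X)^a\Gamma(X^\lambda-Y),
\]
and the integral converges absolutely. The identity
\[
\frac{|X^\lambda-Y|^2}{j(X)}-|X-Y|^2
=\frac{(\lambda^2-|X-Z|^2)(\lambda^2-|Y-Z|^2)}{\lambda^2}
\]
shows that $0<K(X,Y)\le\Gamma(X-Y)$ for $|Y-Z|<\lambda$, and that $K(X,Y)<0$ for
$|Y-Z|>\lambda$. From $|X^\lambda-Y^\lambda|^2=j(X)j(Y)|X-Y|^2$ and
$j(X^\lambda)=1/j(X)$ we also get
\[
j(Y)^aK(X,Y^\lambda)=-K(X,Y).
\]
Substitute $Y\mapsto Y^\lambda$ in the part of the volume integral outside
$B_\lambda(Z)$. If $Z\in\Pi$, do the same in the integral over $\Pi$. By
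\eqref{exp}, the Jacobians are $j^{n+1}=j^{a+ap}$ and $j^n=j^{a+aq}$. Hence
\begin{equation}\label{diff}
\begin{split}
(u-u_\lambda)(X)={}&\kappa\int_{D_\lambda}K(X,Y)(u^p-u_\lambda^p)\ud Y\\
&+2c_3\int_{D_\lambda\cap\Pi}K(X,y)(u^q-u_\lambda^q)\ud y-h_\lambda(X).
\end{split}
\end{equation}
Here $h_\lambda=0$ if $Z\in\Pi$. If $Z\notin\Pi$, then $\Pi$ lies outside
$\overline{B_\lambda(Z)}$, and
\[
h_\lambda(X)=-2c_3\int_\Pi K(X,y)u^q\ud y>0 .
\]

\emph{Step 2: for each $R>0$ there is $\delta>0$ such that $E_\lambda$ is empty
whenever $\lambda<\min\{R,\Lambda\}$ and $\sigma(E_\lambda)<\delta$.} Suppose
that $E_\lambda\ne\emptyset$. On this set $0<u_\lambda<u\le\sup_{B_R(Z)}u$. So
$M=\sup_{E_\lambda}(u-u_\lambda)$ is positive and finite, and both
$u^p-u_\lambda^p$ and $u^q-u_\lambda^q$ are at most $CM$ on $E_\lambda$, with
$C$ independent of $\lambda$. Dropping the nonpositive contributions in
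\eqref{diff} gives
\[
M\le CM\sup_X\int_{E_\lambda}\Gamma(X-Y)\ud\sigma(Y).
\]
By \eqref{small}, this is impossible if $\sigma(E_\lambda)$ is small enough.

\smallskip
\emph{Step 3: moving the sphere.} By Step 2, $E_\lambda=\emptyset$ for small
$\lambda$. Let $\bar\lambda\in(0,\Lambda]$ be maximal such that
$E_\lambda=\emptyset$ for all $\lambda<\bar\lambda$. If $\bar\lambda=\Lambda$ we
are done, so assume that $\bar\lambda<\Lambda$. By continuity,
$u\le u_{\bar\lambda}$ in $D_{\bar\lambda}$.

Suppose that this inequality is strict at every point. Then, as
$\lambda\to\bar\lambda$, the indicator function of $E_\lambda$ tends to zero
pointwise off the $\sigma$-null set $\partial B_{\bar\lambda}(Z)$. So
$\sigma(E_\lambda)\to0$, and Step 2 contradicts the maximality of $\bar\lambda$.

Therefore $u(X)=u_{\bar\lambda}(X)$ for some $X\in D_{\bar\lambda}$. The three
terms on the right of \eqref{diff} are nonpositive for $\lambda=\bar\lambda$, so
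all of them vanish at $X$. The last term gives $Z\in\Pi$. The first gives
$u=u_{\bar\lambda}$ in $D_{\bar\lambda}$, and hence, by inversion, in
$\R^{n+1}\setminus\{Z\}$. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
(1) Positivity was shown in Proposition \ref{prop:rep}. Note that
\[
|X|^{2a}u_{z,\lambda}(X)\to\lambda^{2a}u(z)\qquad\text{as }|X|\to\infty .
\]
Suppose that the first alternative of Lemma \ref{lem:spheres}(2) holds at some
$z\in\Pi$. Then $u\ge u_{z,\lambda}$ outside $B_\lambda(z)$ for every $\lambda$,
so $|X|^{2a}u(X)\to\infty$. This excludes the second alternative at every point
of $\Pi$, and thus \eqref{ray} holds for all $Z\in\Pi$ and all $0<r<s$. Given
distinct $x,y\in\Pi$, take $Z=x-\tau(y-x)$ with $\tau>0$ to get
$\tau^au(x)\le(\tau+1)^au(y)$. Letting $\tau\to\infty$, we see that $u$ is a
positive constant on $\Pi$. Since $2a<n$, this makes $\Gamma*\nu$ infinite, a
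contradiction.

So for each $z\in\Pi$ there is $\lambda(z)>0$ with $u\equiv u_{z,\lambda(z)}$.
For $f(x)=u(x,0)^{-1/a}$ and $\lambda=\lambda(z)$, Taylor's formula gives
\[
f(x)=\frac{|x-z|^2}{\lambda^2}\,f\Big(z+\frac{\lambda^2(x-z)}{|x-z|^2}\Big)
=\frac{f(z)}{\lambda^2}|x|^2
+\Big(\nabla f(z)-\frac{2f(z)}{\lambda^2}z\Big)\cdot x+O(1)
\]
as $|x|\to\infty$. The coefficients of this expansion cannot depend on $z$.
Hence $f(z)=b\lambda(z)^2$ and $\nabla f(z)=2b(z-x_0)$ for some $b>0$ and
$x_0\in\R^n$. As $f>0$, it follows that
\[
\lambda(z)^2=\varepsilon^2+|z-x_0|^2\qquad\text{for some }\varepsilon>0 .
\]

After a translation and a dilation we may assume that $x_0=0$ and
$\varepsilon=1$. The spheres $\partial B_{\lambda(z)}(z)$ are then exactly the
spheres through $e$ and $-e$. Since $\cS$ sends $e,-e,\infty$ to $0,\infty,-e$,
their images are exactly the hyperplanes through $0$ that do not contain $-e$.
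Thus $U=\cS^*u$ is invariant under the reflections in these hyperplanes. By
continuity it is invariant in $\B$ under all reflections fixing $0$, so it is
radial. Being radial and $C^4$ on $\overline{\B}\setminus\{-e\}$, it extends to
a positive solution of \eqref{ball} on $\overline{\B}$. Finally $u=\cS^*U$,
which is \eqref{form}.

(2) We apply Lemma \ref{lem:spheres}(1) to the solution $u=\cS^*U$. Let
$0<r<s<1$ and $\rho=\sqrt{rs}$. The set $\cS(B_\rho(0))$ is a ball
$B_\lambda(Z)$ with closure in $\R^{n+1}_+$, and
$\cI_{Z,\lambda}\circ\cS=\cS\circ\cI_{0,\rho}$. Applying $\cS^*$ to \eqref{comp}
therefore gives $U\le\cI_{0,\rho}^*U$ for $\rho^2<|\xi|<\rho$. At $|\xi|=r$ this
reads $r^aU(r)\le s^aU(s)$.
\end{proof}

\section{Construction of radial solutions}\label{sec:4}

If $U$ is a positive radial solution of \eqref{ball} and $\alpha=U(1)$, then
$V=U/\alpha$ solves
\begin{equation}\label{Pmu}
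\Delta^2V=\mu\kappa V^p\quad\text{in }\B,\qquad V(1)=1,\qquad \sB^3_1V=0,
\end{equation}
with $\mu=\alpha^{p-1}$. We study \eqref{Pmu} for all $\mu\ge0$, and by a
solution we mean a positive radial one. By Lemma \ref{lem:B3}, every solution
satisfies
\begin{equation}\label{fix}
V=H+\mu\kappa\,\cG(V^p).
\end{equation}
Conversely, a bounded positive radial function satisfying \eqref{fix} has
$V\ge H\ge1$. By Section \ref{sec:2.2}, it is then smooth on $\overline{\B}$ and
solves \eqref{Pmu}. For $\mu=1$, one solution is $U_*$.

Define
\[
V_{\mu,0}=H,\qquad V_{\mu,k+1}=H+\mu\kappa\,\cG(V_{\mu,k}^p).
\]
Since $G>0$, these radial functions increase with $k$ to a limit $V_\mu$,
possibly infinite, which satisfies \eqref{fix} by monotone convergence. Put
\[
\beta(\mu)=\gamma-\mu\kappa\int_0^1HV_\mu^p\,r^n\ud r\in[-\infty,\gamma].
\]

\begin{lem}\label{lem:iteration}
As functions of $\mu\in[0,\infty)$, $V_\mu$ is nondecreasing and $\beta$ is
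nonincreasing. Moreover, the following hold.
\begin{enumerate}
\item If \eqref{Pmu} has a solution $V$, then $V_\mu$ is also a solution,
$V_\mu\le V$, and $\sB^3_3V_\mu=\beta(\mu)$.
\item If $0\le\mu\le1$, then $V_\mu$ is a solution and
$H\le V_\mu\le H+\mu(U_*-H)\le U_*$.
\item On $[0,1]$, the function $\beta$ is finite, strictly decreasing and
continuous.
\end{enumerate}
\end{lem}

\begin{proof}
The class of nonnegative, nondecreasing, convex functions of $\mu\in[0,\infty)$
is closed under sums, products and $p$-th powers. So, by induction,
$V_{\mu,k}(\xi)$ is nondecreasing and convex in $\mu$. It is also continuous in
$(\mu,\xi)$. In particular, $V_\mu$ and $\beta$ are monotone as stated.

(1) By \eqref{fix} and induction, $V_{\mu,k}\le V$ for all $k$. So
$V_\mu\le V$, and $V_\mu$ is a solution because it is bounded. Lemma
\ref{lem:B3} gives $\sB^3_3V_\mu=\beta(\mu)$.

(2) By (1), $V_\mu\le V_1\le U_*$. Hence $V_\mu$ is a solution, and
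\[
0\le V_\mu-H\le\mu\kappa\,\cG(U_*^p)=\mu(U_*-H).
\]

(3) On $[0,1]$, the integral defining $\beta$ is finite, positive and
nondecreasing, so $\beta$ is finite and strictly decreasing. The function
$\gamma-\beta$ is the increasing limit of the continuous convex functions
$\mu\kappa\int_0^1HV_{\mu,k}^p\,r^n\ud r$, so it is lower semicontinuous and
convex. A finite convex function on $[0,1]$ is also upper semicontinuous. Thus
$\beta$ is continuous on $[0,1]$.
\end{proof}

\section{Uniqueness and parametrization}\label{sec:5}

The monotonicity in Theorem \ref{thm:reduction}(2) singles out the least
solution of \eqref{Pmu}.

\begin{lem}\label{lem:least}
Let $\mu>0$, and let $V$ be a solution of \eqref{Pmu} such that $r^aV(r)$ is
nondecreasing on $[0,1]$. Then $V=V_\mu$.
\end{lem}

\begin{proof}
The smooth radial function $\phi=\xi\cdot\nabla V+aV=r^{1-a}(r^aV)'$ is
nonnegative. We have $\phi(0)=aV(0)>0$ and $\phi(1)=\sB^3_1V=0$, so
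$\phi'(1)\le0$. Since
$\Delta^2(\xi\cdot\nabla V)=(\xi\cdot\nabla+4)\Delta^2V$ and $a+4=ap$,
\[
\Delta^2\phi=\mu\kappa\,pV^{p-1}\phi .
\]
By Lemma \ref{lem:iteration}(1), $W=V-V_\mu$ is smooth and nonnegative, with
$W(1)=W'(1)=0$. Hence $W''(1)\ge0$, and \eqref{green} gives
\[
\mu\kappa\int_0^1\big[V^p-V_\mu^p-pV^{p-1}(V-V_\mu)\big]\,\phi\,r^n\ud r
=-\phi'(1)W''(1)\ge0 .
\]
By the strict convexity of $s\mapsto s^p$, the bracket is nonpositive, and it is
negative wherever $W\neq0$. As $\phi>0$ near the origin, $W$ vanishes there.
Therefore
\[
0=W(0)=\mu\kappa\int_{\B}G(0,\eta)\,(V^p-V_\mu^p)(\eta)\ud\eta .
\]
Since $G>0$ and $V\ge V_\mu$, we conclude that $V=V_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $r^aU_*=(2r/(1+r^2))^a$ increases on $[0,1]$. So Lemma
\ref{lem:least} gives $V_1=U_*$, and $\beta(1)=\sB^3_3U_*=0$. Together with
Lemma \ref{lem:iteration}, this shows that
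\begin{equation}\label{sign}
\beta(\mu)>0\quad\Longleftrightarrow\quad\mu<1 .
\end{equation}
For $0<\alpha<1$ define
\[
U_\alpha=\alpha V_{\alpha^{p-1}},\qquad
c(\alpha)=\alpha^{1-q}\beta(\alpha^{p-1}).
\]
By Lemma \ref{lem:iteration}, $U_\alpha$ solves \eqref{ball} with
$c_3=c(\alpha)$, and assertion (3) holds. Both factors of $c(\alpha)$ are
positive, continuous and strictly decreasing. Since $\beta$ is continuous on
$[0,1]$ with $\beta(0)=\gamma>0$ and $\beta(1)=0$, we have $c(0^+)=\infty$ and
$c(1^-)=0$. So $c$ is a decreasing homeomorphism from $(0,1)$ onto $(0,\infty)$.
Let $c_3\mapsto\alpha(c_3)$ be its inverse.

Now let $U$ be any positive radial solution of \eqref{ball} with $c_3>0$, and
put $\alpha=U(1)$ and $\mu=\alpha^{p-1}$. By Theorem \ref{thm:reduction}(2) and
Lemma \ref{lem:least}, $U=\alpha V_\mu$. Hence
\[
\alpha\beta(\mu)=\sB^3_3U=c_3\alpha^q>0 .
\]
By \eqref{sign}, $\alpha<1$. Thus $U=U_\alpha$ and $c_3=c(\alpha)$, which proves
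(1).

By Theorem \ref{thm:reduction}(1), every nonnegative solution $u\not\equiv0$ of
\eqref{half} therefore has the form \eqref{form} with $U=U_{\alpha(c_3)}$.
Conversely, each such function is a solution, by Section \ref{sec:2.1}. Setting
$t=0$ gives \eqref{trace}. Finally, \eqref{exp} and a change of variables give
\[
\int_{\R^{n+1}_+}u^{p+1}\ud X=\int_{\B}U^{p+1}\ud\xi<\infty,\qquad
\int_{\R^n}u(x,0)^{q+1}\ud x=|\Sn|\,\alpha(c_3)^{q+1}.
\]
This is \eqref{F} with $\alpha=\alpha(c_3)$, and (2) is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $g=U^{2/a}|\mathrm{d}\xi|^2$. Then $U$ solves \eqref{ball}, so $\cS^*U$
solves \eqref{half}. By Theorem \ref{thm:main},
$\cS^*U=A^*\cS^*U_{\alpha(c_3)}$ with $A$ as in Section \ref{sec:2.1}. Hence
$U=(\cS\circ A\circ\cS)^*U_{\alpha(c_3)}$, and $\cS\circ A\circ\cS$ is a
M\"obius transformation of $\B$.
\end{proof}

\end{document}
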